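\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\kk}{\Bbbk}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
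\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}

\title{Extensions beyond evaluation modules for equivariant map superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $\Gamma$ act on an affine scheme $X$ of finite type and on a finite-dimensional Lie superalgebra $\g$, over an algebraically closed field of characteristic zero. We study extensions between the finite-dimensional irreducible modules of the associated equivariant map superalgebra. For every simple $\g$ and every free action, we give closed formulas for all the groups $\Ext^1$, including those between modules that are not evaluation modules. For actions with fixed points, we show under a flatness condition that the extension groups of every degree are extension groups between evaluation modules for an explicit subalgebra. The condition holds for classical $\g$ and any faithful action on a smooth irreducible curve, for basic $\g$ and toral stabilizers, and for $\lie{sl}(m|n)$ and any finite group of inner automorphisms. The Witt superalgebras show that the reduction can fail without it.
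\end{abstract}

\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite-dimensional modules for current and loop superalgebras are rarely completely reducible. Once the irreducible modules are known, the next problem is therefore to compute the extensions between them. A natural setting for this problem is that of equivariant map superalgebras. These are the Lie superalgebras $L=(\g\otimes A)^\Gamma$, where $\g$ is a finite-dimensional Lie superalgebra, $A$ is the coordinate ring of an affine scheme $X$ of finite type, and $\Gamma$ is a finite group acting on both. Twisted loop superalgebras come from free actions, and twisted current superalgebras come from actions with a fixed point.

When $\g$ is a Lie algebra, every irreducible module is an evaluation module up to a character \cite{NSS}. Their first extension groups were computed by Kodera \cite{Kod} for trivial $\Gamma$, by Neher and Savage \cite{NS} for reductive $\g$ and arbitrary finite $\Gamma$, and by Auger and Lau \cite{AL} for twisted current algebras. In the super setting, some irreducible modules depend on higher jets at a point. For simple $\g$ and free actions of abelian groups, the irreducible modules were classified in \cite{Sav, CMS, Bag, CM16}.

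Under the same hypotheses, Calixto and Macedo \cite[Theorem~5.7]{CM16} reduced the computation of $\Ext^1$ to a single point and solved it for evaluation modules. For the other modules, their answer is an uncomputed extension group over a truncation $\g\otimes A/\m^k$. (This part of their theorem needs $k$ to be large; see Example~\ref{eg:truncation}.) In \cite{CM21} they returned to $\lie{sl}(m|n)$ and $\lie{osp}(2|2n)$, with $\Gamma$ trivial. They computed $\Ext^1$ between two such modules when the center of $\g_\ev\otimes A$ acts differently on their highest weight spaces, and gave a vanishing criterion otherwise. To our knowledge, the remaining groups in these types, the Witt superalgebras $W(n)$, and actions with fixed points have not been treated.

Our first goal is to finish the problem for free actions. In Theorem~\ref{thm:main} we compute $\Ext^1$ between any two finite-dimensional irreducible $L$-modules, for every simple $\g$ and every finite group acting freely. The formulas involve only $\g$ (or its reductive part $\g_0$) and a few quotients of ideals of $A$. No extension group over a truncation remains.

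Our second goal is to allow fixed points and higher degrees. At each point, an irreducible module determines a functional $\theta$, which we call its weight, and which is zero exactly for evaluation modules. In Theorem~\ref{thm:flat} we prove that, if $\theta$ is \emph{flat}, then
\begin{equation}\label{eq:intro}
\Ext^p_L\big(K(W),K(W')\big)\cong E\otimes\Ext^p_{L^\theta}(W,W')\qquad\text{for all }p\ge0 .
\end{equation}
Here $L^\theta$ is the coadjoint stabilizer of $\theta$, $W$ and $W'$ are evaluation modules for $L^\theta$, $K(W)$ and $K(W')$ are the corresponding $L$-modules, and $E$ is a Clifford algebra which is trivial in most cases. For $p=1$ this yields a closed formula. By Proposition~\ref{prop:cases}, \emph{every} weight is flat in the following situations: $\g$ is classical, and $\Gamma$ acts freely on $X$ or faithfully on a smooth irreducible curve; $\g\ne\lie{psl}(2|2)$ is basic, and each stabilizer fixes a Cartan subalgebra pointwise; $\g$ is of type $A$, and $\Gamma$ acts by conjugations. In the last two situations $X$ is arbitrary.

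One might hope for \eqref{eq:intro} with no hypothesis at all. This is false, already for $W(n)\otimes\kk[t]$ and $p=1$ (see Remark~\ref{rmk:fails}), which is why $W(n)$ needs a separate computation. We do not compute the extensions between modules of the same non-flat weight at a point with nontrivial stabilizer.

The modules $K(W)$ are constructed by the Mackey--Blattner method \cite{Bla}, and the reduction to one orbit follows \cite{NS, CM16}. Extension groups were compared with the cohomology of a coadjoint stabilizer by du Cloux \cite{dC} for nilpotent Lie groups, and the word ``flat'' is borrowed from that setting. Our key step is to show that $\Hom_\kk(K(W),K(W'))$ is coinduced from the stabilizer. The use of the parity operator in that step is suggested by Gorelik's twisted adjoint action \cite{Gor}.

\subsection*{Organization of the paper}
Section~\ref{s:prelim} contains preliminaries and the reduction to one orbit. In Section~\ref{s:flat} we study flat weights and give sufficient conditions for flatness. In Section~\ref{s:witt} we describe the modules of nonzero weight at a point with trivial stabilizer, and compute their extensions for $W(n)$. The main theorems are proved in Section~\ref{s:ext}, which ends with examples.

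\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Notation}
The ground field $\kk$ is algebraically closed of characteristic zero. We use the sign rule throughout. The spaces $\Hom$ and $\Ext$ include their odd parts, and irreducible modules are considered up to parity change. We write $\delta_{W,W'}=1$ if $W\cong W'$, and $\delta_{W,W'}=0$ otherwise. For simple Lie superalgebras and their structure we refer to \cite{Kac77, Mus}. Unless more is specified, $\g$ is any finite-dimensional Lie superalgebra, $A$ is a finitely generated commutative unital algebra, $\Gamma$ is a finite group acting on both, and $L=(\g\otimes A)^\Gamma$. Recall that $A^\Gamma$ is finitely generated, and that $A$ and $L$ are finite $A^\Gamma$-modules.

\subsection{Cohomology of Lie superalgebras}
For finite-dimensional modules over a Lie superalgebra $\lie a$, we have $\Ext^p_{\lie a}(V,V')=\h^p(\lie a,\Hom_\kk(V,V'))$. We use Shapiro's lemma, the K\"unneth formula and the Hochschild--Serre spectral sequence freely. We also use Engel's theorem: if $\lie a_\ev$ acts nilpotently on a finite-dimensional module $M\neq0$, then $M^{\lie a}\ne0$.

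If $\lie a=\fs\ltimes\fn$, and $V,V'$ are $\fs$-modules, then restricting a cocycle to $\fs$ and to $\fn$ gives
\begin{equation}\label{eq:semi}
\Ext^1_{\lie a}(V,V')\cong\Ext^1_\fs(V,V')\oplus\Hom_\fs\big(\fn/[\fn,\fn]\otimes V,V'\big).
\end{equation}

\subsection{Nilpotent Lie superalgebras}
Let $\fn$ be a finite-dimensional nilpotent Lie superalgebra, and let $\theta\in\fn_\ev^*$ vanish on $[\fn_\ev,\fn_\ev]$. We say that a finite-dimensional module has \emph{weight $\theta$} if $x-\theta(x)$ acts nilpotently on it for all $x\in\fn_\ev$. The following is a special case of the main results of \cite{Her}; see also \cite{BM, Ser}.

\begin{theorem}\label{thm:cliff}
Let $d$ be the rank of the form $\theta([\cdot,\cdot])$ on $\fn_\od$. There is an irreducible $\fn$-module $S$ of weight $\theta$, and the image $\mathrm{Cl}$ of $U(\fn)$ in $\End_\kk(S)$ is a Clifford superalgebra on $d$ generators.
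\end{theorem}

It follows that $E=\End_\fn(S)$ is $\kk$ if $d$ is even, and is $\kk\oplus\kk\pi$, with $\pi$ odd and $\pi^2=1$, if $d$ is odd. In both cases
\begin{equation}\label{eq:dimS}
(\dim S)^2=2^d\dim E .
\end{equation}
Engel's theorem shows that $S$ is unique (apply it to $\Hom_\kk(S,S')$), and that $S$ is killed by every ideal $\lie j$ of $\fn$ with $\theta(\lie j_\ev)=0$.

\subsection{Equivariant map superalgebras}
Let $\m\subseteq A$ be a maximal ideal with stabilizer $\Gamma_\m$. For $k>0$, put $\cO=A/\m^k$, denote its maximal ideal again by $\m$, write $a(0)\in\kk$ for the residue of $a\in\cO$, and set
\[
\fl=(\g\otimes\cO)^{\Gamma_\m}=\fs\ltimes\fn,\qquad \fs=\g^{\Gamma_\m},\qquad \fn=(\g\otimes\m)^{\Gamma_\m}.
\]
A \emph{local module} at $\m$ is a finite-dimensional $\fl$-module for some $k$, which may always be increased. It is an \emph{evaluation module} if $\fn$ kills it. We denote by $\Ext^1_\m(V,V')$ the increasing union over $k$ of the groups $\Ext^1_\fl(V,V')$.

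Since $\fn$ is a nilpotent ideal, the generalized weight spaces of $\fn_\ev$ in a local module are submodules. Hence an irreducible local module has a single weight $\theta$, and there are no extensions between local modules of different weights. Taking traces gives $\theta([\fl_\ev,\fn_\ev])=0$. Any $\theta\in\fn_\ev^*$ with this property will be called a \emph{weight at $\m$}. By Engel's theorem, the irreducible modules of weight zero are the irreducible evaluation modules.

Let $\m_1,\dots,\m_\ell$ lie in distinct orbits, and let $I$ be the product of the $k$-th powers of all the ideals in these orbits. The Chinese Remainder Theorem and averaging over $\Gamma$ give
\begin{equation}\label{eq:crt}
L/(\g\otimes I)^\Gamma\cong\fl_1\oplus\dots\oplus\fl_\ell .
\end{equation}
Thus local modules are $L$-modules. An $L$-module, or a functional on $L$, is \emph{finitely supported} if it is killed by, or vanishes on, some such $(\g\otimes I)^\Gamma$. Let $\mathcal Z$ be the quotient of $(L/[L,L])^*$ by its finitely supported elements, and let $X_*$ be a set of representatives for the orbits of maximal ideals.

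\begin{proposition}\label{prop:reduction}
\begin{enumerate}[(a)]
\item Every finite-dimensional irreducible $L$-module has the form $\kk_\lambda\otimes V$, where $\lambda$ is an even character of $L$ and $V$ is finitely supported. The module $V$ is a summand of a product $\bigotimes_{\m\in X_*}V_\m$ of irreducible local modules, almost all trivial. Up to parity, this product is a sum of $2^{\lfloor q/2\rfloor}$ copies of $V$, where $q$ factors have an odd automorphism.
\item If $V,V'$ are finite dimensional and finitely supported, and $\lambda$ is not finitely supported, then $\Ext^1_L(V,\kk_\lambda\otimes V')=0$.
\item For two products $V=\bigotimes V_\m$ and $V'=\bigotimes V'_\m$ as in (a),
\[
\Ext^1_L(V,V')\cong\bigoplus_{\m\in X_*}\Big(\Ext^1_\m(V_\m,V'_\m)\otimes\bigotimes_{\m'\ne\m}\Hom_L(V_{\m'},V'_{\m'})\Big)\ \oplus\ \big(\Hom_L(V,V')\otimes\mathcal Z\big).
\]
\item If $\g=[\g,\g]$ and only finitely many points have nontrivial stabilizer, then $\mathcal Z=0$, and $\lambda$ can be omitted in (a).
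\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lie k$ be the annihilator in $L$ of a finite-dimensional module $M$. Then $[L,L]/[\lie k,L]$ is a finite-dimensional $A^\Gamma$-module, so it is killed by an ideal $I_0\subseteq A^\Gamma$ of finite codimension. By the Artin--Rees lemma, $I_0^kL\cap[L,L]\subseteq I_0[L,L]\subseteq\lie k$ for large $k$. Since $I_0^kL=(\g\otimes I_0^kA)^\Gamma$, there is an ideal $\lie i=(\g\otimes I)^\Gamma$ as in \eqref{eq:crt} such that $\lie i\cap[L,L]$ kills $M$. In particular, $\lie i$ acts on $M$ by $L$-endomorphisms. We may shrink $\lie i$ at will.

If $M$ is irreducible, then $\lie i_\ev$ acts by scalars, and $\lie i_\od$ acts by endomorphisms of square zero, hence by zero. The resulting functional extends to a character $\lambda$ of $L$. Part (a) now follows from \eqref{eq:crt} and the description of irreducible modules for a direct sum.

If $M$ is an extension as in (b), choose $\lie i$ killing $V$ and $V'$, and choose $u\in\lie i_\ev$ with $\lambda(u)\ne0$. The generalized eigenspaces of $u$ split $M$.

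In (c), let $M$ be given by a cocycle $f$, and let $\lie i$ kill $V$ and $V'$. Then $f|_{\lie i}$ takes values in $\Hom_L(V,V')$ and vanishes on $\lie i\cap[L,L]$. So it extends to a linear map $f_1\colon L/[L,L]\to\Hom_L(V,V')$. Such a map is a cocycle, and $f-f_1$ is finitely supported. Coboundaries are finitely supported. Hence the quotient of $\Ext^1_L(V,V')$ by its finitely supported classes is $\Hom_L(V,V')\otimes\mathcal Z$. The finitely supported classes are computed by \eqref{eq:crt} and the K\"unneth formula.

In (d), the fiber of $L$ over a free orbit is perfect. So the finite $A^\Gamma$-module $L/[L,L]$ has finite support, and all functionals on it are finitely supported.
\end{proof}

\section{Flat weights}\label{s:flat}

\subsection{The stabilizer of a weight}
Fix a weight $\theta$ at $\m$, and extend it by zero on $\fs_\ev$. Then $\theta([\fl_\ev,\fl_\ev])=0$, so $b(y,y')=\theta([y,y'])$ is an $\fl_\ev$-invariant symmetric form on $\fl_\od$. Orthogonals will be taken in $\fl_\od$ with respect to $b$. Define
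\[
R=\fl_\od^\perp,\qquad \fl^\theta=\fl_\ev\oplus R,\qquad \fs^\theta=\fs\cap\fl^\theta,\qquad\fn^\theta=\fn\cap\fl^\theta .
\]
The subalgebra $\fl^\theta$ is the coadjoint stabilizer of $\theta$. As $b(\fs_\od,\fs_\od)=0$, we have $\fs^\theta_\od=\fs_\od\cap\fn_\od^\perp$.

\begin{definition}
The weight $\theta$ is \emph{flat} if the following conditions hold.
\begin{enumerate}[(F1)]
\item $[[R,\fl_\od],\fl_\od]\subseteq R$ and $[[\fn_\od^\perp,\fl_\od],\fn_\od]\subseteq\fn_\od^\perp$.
\item $\fn_\od^\perp\subseteq\fs_\od^\theta+\fn_\od$, and $\fs_\od=\fs_\od^\theta\oplus C$ for an $\fs_\ev$-submodule $C$ with $[\fs^\theta_\od,C]=0$.
\end{enumerate}
\end{definition}

These conditions are unchanged when $k$ is increased. The zero weight is always flat.

\begin{center}\textit{Until the end of Section~\ref{ss:coind}, we assume that $\theta$ is flat.}\end{center}

Put $Y=\fn_\od\cap\fn_\od^\perp$, $\fp=\fs^\theta\ltimes\fn$ and $r=\dim C$. Let $S$, $E$, $d$ and $\mathrm{Cl}$ be as in Theorem~\ref{thm:cliff}. By (F2), we have $\fn_\od^\perp=\fs_\od^\theta\oplus Y$, $\fl^\theta=\fs^\theta\ltimes\fn^\theta$ and $\fl=\fp\oplus C$. Moreover, $Y^\perp=(\fn_\od^\perp)^\perp=\fn_\od+R=\fp_\od$. Hence $b$ identifies $Y/(Y\cap R)$ with $C^*$, and
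\begin{equation}\label{eq:codim}
\dim\fl/\fl^\theta=d+2r .
\end{equation}
By (F1), $\lie k=R+[R,\fl_\od]$ is an ideal of $\fl$. It is contained in $\fp$, and $\theta(\lie k_\ev)=0$.

\subsection{Construction of finite-dimensional irreducible modules}

\begin{lemma}\label{lem:S}
The action of $\fn$ on $S$ extends to an action of $\fp$ by elements of $\mathrm{Cl}$, in which $\lie k$ and $Y$ act by zero and $[Y,\fl_\od]$ acts by the scalars $\theta$.
\end{lemma}

\begin{proof}
By the uniqueness of $S$, its annihilator in $U(\fn)$ is stable under the algebraic group of automorphisms of $\fn$ fixing $\theta$. It is thus stable under the Lie algebra of this group, which contains $\ad\fl_\ev$. So each $x\in\fl_\ev$ induces a derivation of $\mathrm{Cl}$. This derivation is $\ad q(x)$ for a unique even $q(x)\in\mathrm{Cl}$ with $\tr q(x)=\theta(x)\dim S$. By uniqueness, $q$ is a Lie homomorphism extending the action of $\fn_\ev$. Thus $S$ is an $(\fl_\ev+\fn)$-module.

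The ideal $\lie k\cap\fn$ kills $S$. For $x\in\lie k_\ev$ we have $[x,\fn]\subseteq\lie k\cap\fn$ and $\theta(x)=0$, so $q(x)=0$. Since $\fp=\fl_\ev+\fn+\lie k$, we obtain an action of $\fp/\lie k$.

Finally, let $\lie j=Y+([Y,\fl_\od]\cap\ker\theta)$. The invariance of $\theta$ and (F1) give $[Y+[Y,\fl_\od],\fn]\subseteq\lie j$. So $\lie j$ is an ideal of $\fn$ which kills $S$, and $[Y,\fl_\od]$ acts by scalars.
\end{proof}

Let $W$ be a finite-dimensional $\fs^\theta$-module, viewed as a $\fp$-module killed by $\fn$, and define
\[
K(W)=U(\fl)\otimes_{U(\fp)}(S\otimes W).
\]
Let $F_j\subseteq K(W)$ be spanned by the vectors $c_1\cdots c_i\,v$ with $i\le j$, $c_1,\dots,c_i\in C$ and $v\in S\otimes W$. The associated graded space is $\Lambda(C)\otimes S\otimes W$. On it, $c\in C$ acts by exterior multiplication. By Lemma~\ref{lem:S}, each $y\in Y$ maps $F_j$ into $F_{j-1}$ and induces contraction with $b(y,\cdot)\in C^*$. All contractions arise in this way. Consequently,
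\begin{equation}\label{eq:Y}
\text{every nonzero $\fn$-submodule of $K(W)$ meets $F_0$,}\qquad\text{and}\qquad Y\,K(W)=F_{r-1}.
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}[(a)]
\item As $\fp$-modules, $K(W)\cong K(\kk)\otimes W$. Moreover, $R$ kills $K(\kk)$.
\item If $W$ is irreducible, then so is $K(W)$, unless both $S$ and $W$ have an odd automorphism. In that case $K(W)$ is a sum of two irreducible modules that agree up to parity. Every irreducible $\fl$-module of weight $\theta$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $K(W)$ with $\Lambda(C)\otimes S\otimes W$ by skew-symmetrization. By (F2), $C$ is an $\fs^\theta$-submodule of $\fl$, so $\fs^\theta$ acts diagonally. Moving an element of $\fn$ to the right across a skew-symmetrized product gives a sum of skew-symmetrized products followed by elements of $\fn$. So $\fn$ acts on the first two factors by a formula independent of $W$. The ideal $\lie k\subseteq\fp$ kills $S$, hence also $K(\kk)$. This proves (a).

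If $W$ is irreducible, the image of $U(\fp)$ in $\End_\kk(S\otimes W)$ is the tensor product of $\mathrm{Cl}$ with the image of $U(\fs^\theta)$. So the $\fp$-module $S\otimes W$ is irreducible, or splits as stated. By \eqref{eq:Y}, each irreducible summand induces an irreducible module. Conversely, let $V$ be irreducible of weight $\theta$. Then $\Hom_\fn(S,V)$ is a nonzero $\fp$-module killed by $\fn$. An irreducible submodule $W$ of it gives a nonzero map $K(W)\to V$.
\end{proof}

\subsection{Spaces of linear maps}\label{ss:coind}
In the next result, $E$ is regarded as a trivial $\fl^\theta$-module.

\begin{proposition}\label{prop:coind}
For all finite-dimensional $\fs^\theta$-modules $W$ and $W'$, there is an isomorphism of $\fl$-modules
\[
\Hom_\kk(K(W),K(W'))\cong\Coind_{\fl^\theta}^{\fl}\big(E\otimes\Hom_\kk(W,W')\big).
\]
\end{proposition}

\begin{proof}
Write $K=K(W)$ and $K'=K(W')$. Since $\fp$ acts on $S$ through $\mathrm{Cl}$, the algebra $E$ acts on $K(\kk)$ by $\fl$-endomorphisms. Let $\sigma$ be the parity operator of $K(\kk)$. It commutes with $\fl_\ev$, and $R$ acts by zero on $K(\kk)$. So the elements of $\sigma E$ are $\fl^\theta$-invariant. By Lemma~\ref{lem:K}(a),
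\[
M=\sigma E\otimes\Hom_\kk(W',W)
\]
is an $\fl^\theta$-submodule of $\Hom_\kk(K',K)$, and $M^*\cong E\otimes\Hom_\kk(W,W')$. The supertrace pairing gives an $\fl^\theta$-map $\Hom_\kk(K,K')\to M^*$, hence an $\fl$-map
\[
\Phi\colon\Hom_\kk(K,K')\longrightarrow\Coind^\fl_{\fl^\theta}M^* .
\]
By \eqref{eq:dimS} and \eqref{eq:codim}, both sides have dimension $2^{d+2r}\dim M$. The kernel $T$ of $\Phi$ is a submodule orthogonal to $M$. Suppose that $T\ne0$. Since $K$ and $K'$ both have weight $\theta$, Engel's theorem gives $T^\fn\ne0$.

By the tensor identity, $\Hom_\kk(K,K')=\Ind_\fp^\fl N$, where $N=\Hom_\kk(K,S\otimes W')$. As an $\fn$-module, this is filtered by $2^r$ copies of $N$, so its $\fn$-invariants have dimension at most $2^r\dim N^\fn$. They contain $\Ind_\fp^\fl N^\fn$, and are therefore equal to it. Thus $T^\fn$ is a nonzero submodule of $\Ind_\fp^\fl N^\fn$. Let $c_1,\dots,c_r$ be a basis of $C$. Applying suitable $c_i$ to a nonzero element of $T^\fn$, we find in $T$ an element
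\[
\psi=c_1\cdots c_r\cdot\xi+\sum_{|J|<r}c_J\cdot\xi_J,\qquad \xi,\xi_J\in N^\fn,\quad\xi\ne0,
\]
where the $c_J$ are ordered monomials.

As $Y$ kills $S\otimes W'$, every element of $N^\fn$ vanishes on $YK=F_{r-1}$. It thus lowers the filtration degree by $r$. In particular, $\xi$ induces the map $\iota_1\cdots\iota_r\otimes\xi_0$ on associated graded spaces, where the $\iota_i$ are the contractions dual to the $c_i$, and $0\ne\xi_0\in E\otimes\Hom_\kk(W,W')$. Each $c_i$ acts by a supercommutator and raises the degree by at most one. Hence $\psi$ preserves the filtration, the terms $c_J\cdot\xi_J$ lower it, and the Clifford relations show that $\psi$ induces $\pm1\otimes\xi_0$.

The parity operator of $\Lambda(C)$ has supertrace $2^r$. So, for homogeneous $e\in E$ and $\varphi\in\Hom_\kk(W',W)$,
\[
\str\big(\psi\circ(\sigma e\otimes\varphi)\big)=\pm2^r\str\big(\xi_0\circ(\sigma_Se\otimes\varphi)\big),
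\]
where $\sigma_S$ is the parity operator of $S$. The form $\str(e'\sigma_Se)=\pm\tr_S(e'e)$ on $E$ is nondegenerate. Hence the right side is nonzero for some $e$ and $\varphi$. This contradicts $\psi\in T$.
\end{proof}

\subsection{Sufficient conditions for flatness}

\begin{proposition}\label{prop:cases}
Let $\g$ be simple. Every weight at $\m$ is flat in each of the following cases.
\begin{enumerate}[(a)]
\item $\g$ is classical, and either $\Gamma_\m$ is trivial, or the completion of $A$ at $\m$ is $\kk[[t]]$ and $\Gamma_\m$ acts faithfully on it.
\item $\g$ is basic, $\g\ne\lie{psl}(2|2)$, and $\Gamma_\m$ fixes a Cartan subalgebra of $\g_\ev$ pointwise.
\item $\g$ is $\lie{sl}(m|n)$ or $\lie{psl}(n|n)$, and $\Gamma_\m$ acts through automorphisms of the associative superalgebra $\Mat(m|n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=\Gamma_\m$ and $\Sigma=\sum_{\gamma\in G}\gamma$.

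(a) Let $\g'=[\g_\ev,\g_\ev]$, which is semisimple. We first show that $\theta$ vanishes on $(\g'\otimes\m)^G$. This is clear if $G$ is trivial. Otherwise $G$ is cyclic, and we may assume that it scales $t$. Let $\lie t$ be a Cartan subalgebra of $(\g')^G$. Its centralizer $\lie h$ in $\g'$ is a Cartan subalgebra (apply \cite[Lemma~8.1]{Kac90} to each orbit of simple factors). The nonzero $\lie t$-weight spaces of $(\g'\otimes\m)^G$ lie in $[\lie t,\fn_\ev]$. The zero weight space is spanned by the elements $\Sigma(h_\alpha\otimes t^j)$, with $j\ge1$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$ a coroot.

Let $G_\alpha$ be the stabilizer of $\alpha$, and let $o$ be its order. If $\Sigma(h_\alpha\otimes t^j)\ne0$, then $o$ divides $j$. Choose $0\le i<o$ such that $G_\alpha$ fixes $e_\alpha\otimes t^i$. Then $G_\alpha$ also fixes $e_{-\alpha}\otimes t^{j-i}$. For $\gamma\notin G_\alpha$, the nonzero functional $\gamma\alpha-\alpha$ vanishes on $\lie t$, so it is not a root. Therefore
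\[
o\,\Sigma(h_\alpha\otimes t^j)=\big[\Sigma(e_\alpha\otimes t^i),\Sigma(e_{-\alpha}\otimes t^{j-i})\big]\in[\fl_\ev,\fn_\ev],
\]
which proves the claim.

We may now assume that $\theta\neq0$. Then $\g_\ev\ne\g'$, so $\g$ is $\lie{sl}(m|n)$ with $m\ne n$, or $C(n)$. Let $\tau$ be a nonzero character of $\g_\ev$. The form $\tau([\cdot,\cdot])$ on $\g_\od$ is nondegenerate. By averaging, $\theta$ is the restriction of a $G$-invariant functional $\tau\otimes\vartheta$ on $\g_\ev\otimes\cO$, with $\vartheta(1)=0$ and $\vartheta(\m)\ne0$. Let $I$ be the largest ideal of $\cO$ in $\ker\vartheta$, and let $J=(I:\m)$. Then $J\subseteq\m$, and averaging gives
\begin{equation}\label{eq:central}
R=(\g_\od\otimes I)^G,\qquad\fn_\od^\perp=(\g_\od\otimes J)^G .
\end{equation}
These are odd parts of ideals of $\fl$, so (F1) holds. Since $\fn_\od^\perp\subseteq\fn_\od$, (F2) holds with $C=\fs_\od$.

(b) Let $\lie h$ be the Cartan subalgebra in question. Each root space is a line $\kk e_\mu$, on which $G$ acts by a character, and opposite roots give inverse characters. We have $[\g_\mu,\g_{-\mu}]=\kk h_\mu$, where $h_\mu$ is dual to $\mu$ under the invariant form. The weight $\theta$ is $\lie h$-invariant. So it vanishes on the root components of $\fl_\ev$, and $R$ and $\fn_\od^\perp$ are spanned by elements $e_\beta\otimes f$. For $f\in\cO^G$ and $h\in\lie h$, put $\lambda_f(h)=\theta(h\otimes f)$.

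Let $y=e_\beta\otimes f_0$ and $y_i=e_{\gamma_i}\otimes f_i$, for $i=1,2,3$, lie in $\fl_\od$. Assume either that $y\in R$, or that $y\in\fn_\od^\perp$ and $y_2,y_3\in\fn_\od$. For (F1), we must show that $T(y_1,y_2,y_3)=b([[y,y_1],y_2],y_3)$ vanishes. The invariance of $b$ gives $T(y_1,y_2,y_3)=-T(y_1,y_3,y_2)$. The Jacobi identity and the equality $b([[y_1,y_3],y],y_2)=0$ give $T(y_1,y_3,y_2)=-T(y_3,y_1,y_2)$.

Suppose that $T(y_1,y_2,y_3)\ne0$. Then the four roots add up to zero, $f=f_0f_1f_2f_3$ lies in $\cO^G$, and $\lambda_f(h_{\gamma_3})\ne0$. Also $[y,y_3]\ne0$, by the identities above, so $\mu=\beta+\gamma_3$ is zero or an even root. In the latter case, $e_\mu\otimes f_0f_3$ and $e_{-\mu}\otimes f_1f_2$ lie in $\fl_\ev$. In both cases, therefore, $\lambda_f(h_\mu)=0$. Pairing $y$ with $e_{-\beta}\otimes f_1f_2f_3$ gives $\lambda_f(h_\beta)=0$. Hence $\lambda_f(h_{\gamma_3})=0$, a contradiction.

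For (F2), let $\lie h^\circ=\bigcap_f\ker\lambda_f$. If $e_\beta\otimes f\in\fn_\od^\perp$ and $f(0)\ne0$, then $e_\beta\in\fs$ and $f\m^G=\m^G$. So $h_\beta\in\lie h^\circ$ and $e_\beta\in\fs_\od^\theta$. This gives the inclusion in (F2), and shows that $\fs_\od^\theta$ is spanned by the odd root vectors $e_\beta\in\fs$ with $h_\beta\in\lie h^\circ$. Let $C$ be spanned by the other odd root vectors of $\fs$. Every even root $\alpha$ of $\fs$ satisfies $h_\alpha\in\lie h^\circ$. Hence $C$ is $\fs_\ev$-stable and $[\fs_\od^\theta,C]=0$.

(c) Consider the associative superalgebra $\mathcal A=(\Mat(m|n)\otimes\cO)^G=\mathcal S\oplus\mathcal N$. Here $\mathcal S=\Mat(m|n)^G$ is semisimple, and $\mathcal N=(\Mat(m|n)\otimes\m)^G$ is a nilpotent ideal. The odd parts of $\mathcal A$, $\mathcal S$ and $\mathcal N$ are $\fl_\od$, $\fs_\od$ and $\fn_\od$. The Lie algebra $\mathcal A_\ev$ is the sum of $((\lie{sl}_m\oplus\lie{sl}_n)\otimes\cO)^G$ and a central subalgebra. So $\theta$ pulls back and extends to a functional $\tau$ on $\mathcal A_\ev$ with $\tau(xx')=\tau(x'x)$ and $b(y,y')=\tau(yy'+y'y)$. For $x$ even and $y,y',y'',c$ odd, it follows that
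\[
b(xy,c)=b(y,cx),\qquad b(yx,c)=b(y,xc),\qquad b(y'yy'',c)=b(y,y''cy').
\]
Therefore $R$ and $\fn_\od^\perp$ are the odd parts of the associative ideals that they generate. This gives (F1).

Let $\mathcal J$ be the ideal generated by $\fn_\od^\perp$. Its image in $\mathcal S=\mathcal A/\mathcal N$ is $\mathcal Se$, for an even central idempotent $e$ of $\mathcal S$. Thus $\mathcal J$ contains $e+eue$ for some $u\in\mathcal N$. This element is invertible in $e\mathcal Ae$, so $e\in\mathcal J$. Hence $\fs_\od^\theta=(\mathcal Se)_\od$, and (F2) holds with $C=(\mathcal S(1-e))_\od$.
\end{proof}

\section{Witt map superalgebras}\label{s:witt}

\begin{center}\textit{Throughout this section, $\g$ is simple and $\Gamma_\m$ is trivial, so that $\fl=\g\otimes\cO$.}\end{center}

\subsection{Structure}
Every weight vanishes on $[\g_\ev,\g_\ev]\otimes\m$. The Lie algebra $\g_\ev$ is perfect unless $\g$ is $\lie{sl}(m|n)$ with $m\ne n$, $C(n)$, or $W(n)$. Indeed, it is semisimple for the other classical types. For $S(n)$, $\tilde S(n)$ and $H(n)$, it is a sum of nontrivial irreducible modules over a semisimple subalgebra. So we only consider these three families. As $W(2)\cong\lie{sl}(2|1)$, we take $n\ge3$ for $W(n)$.

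Each of them has a grading $\g=\bigoplus_{j\ge-1}\g_j$ by the eigenvalues of an element $z$, and $\g_0=[\g_0,\g_0]\oplus\kk z$ is reductive. Fix a nonzero character $\tau$ of $\g_0$. There is a decomposition of $\g_0$-modules $\g_1=\g_1'\oplus\g_1''$, where $\tau([\g_1',\g_{-1}])=0$, and $\g_1''$ is abelian and perfectly paired with $\g_{-1}$ by $\tau([\cdot,\cdot])$. In types $A$ and $C$, we have $\g_1''=\g_1$.

For $W(n)$, the derivations of $\Lambda=\Lambda(\xi_1,\dots,\xi_n)$, we have $\g_0=\lie{gl}_n$ and $z=\sum\xi_i\partial_i$. The divergence $\dv\colon\g\to\Lambda$ is a cocycle which maps $\g_j$ onto $\Lambda^j$ for $0\le j\le n-1$. Its kernel $\g_j'$ in $\g_j$ is an irreducible $\g_0$-module for $j\le n-2$, and is zero for $j=n-1$. We take $\tau=\dv|_{\g_0}$ and $\g_1''=\Lambda^1z$. Let $\lie u=\g_1'\oplus\g_2\oplus\g_3\oplus\cdots$, which is an ideal of $\g_{\ge0}$.

\begin{lemma}\label{lem:W}
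For $\g=W(n)$, we have $[\g_2,\g_{-1}]=\g_1$, $[\g_1',\g_{-1}]=\lie{sl}_n$, and $\lie u/[\lie u,\lie u]\cong\g_1'\oplus\Lambda^2$.
\end{lemma}

\begin{proof}
The first two equalities follow by differentiating monomials, as $n\ge3$. Let $x=\xi_1\xi_2\partial_n\in\g_1'$. For $2\le j\le n-2$, put $p=\xi_3\cdots\xi_{j+1}$. Then $x'=p(\xi_n\partial_n-\xi_1\partial_1)$ lies in $\g'_{j-1}$, and $[x,x']=\pm2px\ne0$. So $[\g_1',\g'_{j-1}]=\g_j'$. For $3\le j\le n-1$, we have $\dv[x,\g_{j-1}]=x(\Lambda^{j-1})\ne0$, so $[\g_1',\g_{j-1}]=\g_j$. Finally, $[\g_1',\g_1']\subseteq\g_2'$. Thus $[\lie u,\lie u]=\g_2'\oplus\g_{\ge3}$.
\end{proof}

\subsection{Construction of finite-dimensional irreducible modules}\label{ss:kac}
A nonzero weight vanishes on $\g_{2j}\otimes\m$ for $j>0$. On $\g_0\otimes\cO$ it has the form $x\otimes a\mapsto\tau(x)\theta(a)$, where we now write $\theta$ for a nonzero functional on $\cO$ with $\theta(1)=0$. Let $I$ be the largest ideal in $\ker\theta$, and let $B=\cO/I$. The form $\theta(aa')$ on $B$ is nondegenerate and $B\ne\kk$. So $(I:\m)=I+\kk s$ for some $s\in\m$ with $\theta(s)=1$. Note that $\theta(sa)=a(0)$ for all $a\in\cO$.

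Let $\fq=\g_{\ge0}\otimes\cO+\g_{-1}\otimes I$. An irreducible finite-dimensional $\g_0$-module $W$ becomes a $\fq$-module $W_\theta$ if $x\otimes a\in\g_0\otimes\cO$ acts by $a(0)x+\tau(x)\theta(a)$, and the other graded components act by zero. Define
\[
V(\theta,W)=\Ind_\fq^\fl W_\theta=\Lambda(\g_{-1}\otimes B)\otimes W .
\]
This module $V$ is killed by $\g\otimes I$. It is graded by $V_{-j}=\Lambda^j(\g_{-1}\otimes B)\otimes W$. Put $\lie a=\g_1''\otimes\cO$ and $V^\circ=\Lambda(\g_{-1}\otimes s)\otimes W$. In types $A$ and $C$, part (b) of the next lemma is due to Calixto and Macedo \cite[\S2]{CM21}.

\begin{lemma}\label{lem:V}
Let $V=V(\theta,W)$.
\begin{enumerate}[(a)]
\item We have $V^{\lie a}=W$, and $V$ is free over $\Lambda(\g_1''\otimes B)$. The subspace killed by $\g_1''\otimes\m$ is $V^\circ$.
\item The module $V$ is irreducible. Every irreducible module of weight $\theta$ is isomorphic to $V(\theta,W)$ for a unique $W$.
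\item For $\g=W(n)$, the ideal $\fq\cap(\g\otimes\m)$ of $\fq$ acts on $V^\circ$ by the scalars $\theta$, the subalgebra $\lie u$ kills $V^\circ$, and $V^\circ\cong\Coind_{\g_0+\lie u}^{\g_{\ge0}}W$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $x\otimes a\in\g_1\otimes\cO$ acts on $(y_1\otimes a_1)\cdots(y_j\otimes a_j)w$ by a sum of three kinds of terms:
\begin{enumerate}[(i)]
\item delete the $i$-th factor and multiply by $\pm\theta(aa_i)\tau([x,y_i])$;
\item delete the $i$-th factor and apply $\pm(aa_i)(0)[x,y_i]$ to $w$;
\item replace two factors by $\pm[[x,y_i],y_l]\otimes aa_ia_l$.
\end{enumerate}
Let $0\ne v\in V_{-j}$ with $j>0$, and let $p$ be maximal such that $v\in\Lambda(\g_{-1}\otimes\m^pB)\otimes W$. Take $x\in\g_1''$ and $a\in B$ with $a\m^{p+1}=0$. The terms (i) give contractions with functionals that span the dual of $\g_{-1}\otimes\m^pB/\m^{p+1}B$, and these do not all kill $v$. If $p\ge1$, the terms (ii) and (iii) vanish. If $p=0$, take $a=s$, and grade $V$ by the number of factors from $\g_{-1}\otimes1$, using $B=\kk\oplus\m B$. Then (ii) vanishes, (i) lowers this degree by one, and (iii) lowers it by two. Looking at the top component of $v$, we conclude in both cases that $\lie av\ne0$. Hence $V^{\lie a}=W$.

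The algebra $\Lambda(\g_1''\otimes B)$ is local and self-injective, so $V$ embeds in a free module of rank $\dim W$. By dimension, $V$ is free. Since $\m s\subseteq I$, the subspace $V^\circ$ is killed by $\g_1''\otimes\m$. By freeness and dimension, it contains all vectors with this property. This proves (a), and shows that $V$ is irreducible and determines $W$.

Now let $V'$ be irreducible of weight $\theta$. Choose an eigenvalue $c$ of $z$ on $V'$ such that no element of $c+\mathbb Z_{>0}$ is an eigenvalue. Take an irreducible $(\g_0\otimes\cO)$-submodule of the corresponding generalized eigenspace. It is killed by $\g_{\ge1}\otimes\cO$, and it has the form $W_\theta$ by Engel's theorem. The subspace $(\g_{-1}\otimes I)W_\theta$ is stable under $\g_{\ge0}\otimes\cO$, so it generates a proper submodule and is zero. Thus $V'$ is a quotient of $V(\theta,W)$, which proves (b).

For (c), note that $\g\otimes\m$ commutes with $\g_{-1}\otimes s$ modulo $\g\otimes I$. This gives the first claim. For $x\in\g_{\ge1}$ and $y\in\g_{-1}$, it follows that $[x,y]\otimes s$ acts on $V^\circ$ by a scalar. This scalar is $\tau([x,y])$ if $x\in\g_1$, and is zero if $x\in\g_{\ge2}$. So $\lie u$ acts by zero and $\g_1''$ acts by contractions, and the last claim follows.
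\end{proof}

\subsection{First cohomology}
For $\g=W(n)$, define the $\g_0$-module
\begin{equation}\label{eq:M}
\mathsf M=(\g_{-1}\otimes I/\m I)\oplus\big(\lie{sl}_n\otimes\m/(\m^2+I)\big)\oplus\g_1'\oplus\Lambda^2,
\end{equation}
whose summands have degrees $-1,0,1,2$, and the ideal
\begin{equation}\label{eq:IW}
I_W=\begin{cases}I^2,&\text{if }\dim W=1,\\ I^2+(I:\m)(I\cap\m^2),&\text{if }\dim W>1.\end{cases}
\end{equation}

\begin{proposition}\label{prop:witt}
If $\g=W(n)$ with $n\ge3$, then
\[
\Ext^1_\fl\big(V(\theta,W),V(\theta,W')\big)\cong\Hom_{\g_0}(\mathsf M\otimes W,W')\oplus\big((\cO/I_W)^*\big)^{\oplus\delta_{W,W'}} .
\]
\end{proposition}

\begin{proof}
Write $V'=V(\theta,W')$. By Shapiro's lemma, we must compute $\h^1(\fq,\Hom_\kk(W_\theta,V'))$. The subalgebra $\g_0=\g_0\otimes1$ acts semisimply on cochains and trivially on cohomology, so we use only $\g_0$-invariant cochains. Let $d$ be the eigenvalue of $z$ on $W'$ minus its eigenvalue on $W$. An invariant $1$-cochain $f$ maps the part of $\fq$ of degree $j$ into $\Hom_\kk(W,V'_{j-d})$. We may thus assume that $d\in\mathbb Z$ and, changing the parity of $W'$, that $f$ is even. The cocycle condition reads
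\[
f([u,u'])=u\cdot f(u')-(-1)^{|u||u'|}u'\cdot f(u).
\]
Note that $\g_0\otimes\m$ acts trivially on $\Hom_\kk(W_\theta,W'_\theta)$.

\emph{Case $d<0$.} There are no nonzero coboundaries. If $f\neq0$, then $d=-1$ and $f$ is a $\g_0$-map $\g_{-1}\otimes I\to\Hom_\kk(W,W')$. It is a cocycle exactly when it vanishes on $[\g_0\otimes\m,\g_{-1}\otimes I]=\g_{-1}\otimes\m I$. This gives the first summand of $\mathsf M$.

\emph{Case $d=0$.} Again there are no nonzero coboundaries, and $f$ vanishes in positive degrees. The invariant cocycles on $\g_0\otimes\cO$ are the maps
\[
f(h\otimes a)=\varphi_a(h)+\theta'(a)\tau(h).
\]
Here $\varphi_a\colon\g_0/\kk z\to\Hom_\kk(W,W')$ is a $\g_0$-map which is linear in $a$ and vanishes for $a\in\kk+\m^2$. The functional $\theta'\in\cO^*$ is arbitrary if $W=W'$, and is zero if $W\not\cong W'$. The values of $f$ on $\g_{-1}\otimes I$ must satisfy
\begin{equation}\label{eq:solve}
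(x\otimes a')\cdot f(y\otimes a)=f([x,y]\otimes aa')\qquad(x\in\g_1,\ y\in\g_{-1},\ a\in I,\ a'\in\cO).
\end{equation}
By Lemma~\ref{lem:V}(a), these equations have at most one solution. They imply the remaining cocycle conditions. Indeed, the only nontrivial one is $f([u,u'])=u\cdot f(u')$, for $u\in\g_0\otimes\cO$ and $u'\in\g_{-1}\otimes I$. Both sides have the same image under every element of $\g_1\otimes\cO$, by \eqref{eq:solve}, the Jacobi identity, and the fact that $\g_0\otimes I$ acts by zero.

The action identifies $V'_{-1}$ with $\Hom_\kk(\g_1''\otimes B,W')$. So the equations \eqref{eq:solve} with $x\in\g_1''$ are solvable if and only if $\theta'(I^2)=0$. Write the solution as $f(y\otimes a)=\sum_i(y_i\otimes a_i)\psi_i$, with $\psi_i\in\Hom_\kk(W,W')$. Taking $a'=s$, and using $as\in\m^2$, we get
\[
\textstyle\sum_ia_i(0)\,y_i\otimes\psi_i=\theta'(as)\,y\otimes\mathrm{id}_W .
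\]
Let $\rho$ denote the action of $\g_0$ on $W$. For $x\in\g_1'$, the left side of \eqref{eq:solve} is then $a'(0)\theta'(as)\rho([x,y])$, and the right side is $a'(0)\varphi_a([x,y])$. By Lemma~\ref{lem:W}, the cocycles thus correspond to the pairs $(\varphi,\theta')$ such that
\[
\theta'(I^2)=0\qquad\text{and}\qquad\varphi_a|_{\lie{sl}_n}=\theta'(as)\,\rho|_{\lie{sl}_n}\quad\text{for all }a\in I .
\]
The pairs with $\theta'=0$ give the second summand of $\mathsf M$. If $W=W'$ has dimension one, every $\theta'$ vanishing on $I^2$ occurs. If $W=W'$ has larger dimension, such a $\theta'$ occurs exactly when it also vanishes on $s(I\cap\m^2)$. This gives $(\cO/I_W)^*$.

\emph{Case $d>0$.} We first show that a cocycle $f$ vanishes on $\g_1''\otimes I$. Since $\g\otimes I$ acts trivially, the restriction of $f$ to it is $\fq$-equivariant. As $\lie a$ is abelian, the values of $f$ on $\g_1''\otimes I$ are killed by $\lie a$. They have degree $1-d$, so they vanish if $d\ge2$.

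Let $d=1$, and suppose that $f(\g_1\otimes I)\ne0$. Choose $a\in I$ with $f(\g_1\otimes a)\ne0$ and $f(\g_1\otimes\m a)=0$. For $x\in\g_1''$, $y\in\g_{-1}$ and $a'\in\m$, the element $(x\otimes a')\cdot f(y\otimes a)=f([x,y]\otimes aa')$ has degree $-1$ and is killed by $\lie a$. It is therefore zero. So $f(y\otimes a)$ takes values in $V'^\circ$, which is killed by $\g_2$. Hence $f([\g_2,\g_{-1}]\otimes a)=0$, contradicting Lemma~\ref{lem:W}.

Thus $f|_{\lie a}$ is a cocycle on $\g_1''\otimes B$. By freeness it is a coboundary, so we may assume that $f(\lie a)=0$. Then
\begin{equation}\label{eq:equiv}
x\cdot f(u)=f([x,u])\qquad(x\in\lie a,\ u\in\fq).
\end{equation}
No nonzero vector of negative degree is killed by $\lie a$. Since $[\lie a,\g_0\otimes\cO]\subseteq\lie a$, equation \eqref{eq:equiv} gives $f(\g_0\otimes\cO)=0$, and then $f(\g_{-1}\otimes I)=0$. For $u\in\g_d$ and $a\in\m$, we now have $d\,f(u\otimes a)=(z\otimes a)\cdot f(u\otimes1)=0$. So $f(\g_j\otimes\m)=0$ for $j\ge d$. The same holds for $1\le j<d$, by \eqref{eq:equiv} and descending induction.

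We have shown that $f$ vanishes on the ideal $\fq\cap(\g\otimes\m)$. The quotient of $\fq$ by this ideal is $\g_{\ge0}$. By Lemma~\ref{lem:V}, the invariants of this ideal in $\Hom_\kk(W_\theta,V')$ form the space $\Hom_\kk(W,V'^\circ)$. So the inflation map, which is always injective on $\h^1$, is bijective. By Lemma~\ref{lem:V}(c) and \eqref{eq:semi},
\[
\h^1(\fq,\Hom_\kk(W_\theta,V'))\cong\Ext^1_{\g_{\ge0}}(W,V'^\circ)\cong\Ext^1_{\g_0+\lie u}(W,W')\cong\Hom_{\g_0}(\lie u/[\lie u,\lie u]\otimes W,W').
\]
Lemma~\ref{lem:W} gives the last two summands of $\mathsf M$.
\end{proof}

\section{Extensions}\label{s:ext}

We begin with the result for arbitrary $\g$ and $\Gamma$. Let $\m_1,\dots,\m_\ell$ lie in distinct orbits. A subscript $i$ refers to the objects of Section~\ref{s:flat} at $\m_i$. Given weights $\theta_1,\dots,\theta_\ell$, let $L^\theta$ be the preimage of $\bigoplus_i\fl_i^{\theta_i}$ under \eqref{eq:crt}. It contains $L_\ev$ and has finite codimension in $L$.

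\begin{theorem}\label{thm:flat}
\begin{enumerate}[(a)]
\item Let $V_i$ and $V_i'$ be local modules at $\m_i$ of weights $\theta_i$ and $\theta_i'$. If $\theta_i\ne\theta_i'$ for some $i$, then $\Ext^p_L(\bigotimes_iV_i,\bigotimes_iV_i')=0$ for all $p\ge0$.
\item Suppose that each $\theta_i$ is flat, and let $W_i,W_i'$ be finite-dimensional $\fs_i^{\theta_i}$-modules. For all $p\ge0$,
\[
\Ext^p_L\Big(\bigotimes_iK(W_i),\bigotimes_iK(W_i')\Big)\cong\Big(\bigotimes_iE_i\Big)\otimes\Ext^p_{L^\theta}\Big(\bigotimes_iW_i,\bigotimes_iW_i'\Big).
\]
\item If $\theta$ is a flat weight at $\m$, then
\[
\Ext^1_\m(K(W),K(W'))\cong E\otimes\Big(\Ext^1_{\fs^\theta}(W,W')\oplus\varinjlim_k\Hom_{\fs^\theta}\big(\fn^\theta/[\fn^\theta,\fn^\theta]\otimes W,W'\big)\Big).
\]
\end{enumerate}
In particular, (b) and (c) apply to all evaluation modules, and to all irreducible local modules in the cases of Proposition~\ref{prop:cases}.
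\end{theorem}

\begin{proof}
Take the tensor product over $i$ of the isomorphisms of Proposition~\ref{prop:coind}, and pull it back along \eqref{eq:crt}. This gives
\[
\Hom_\kk\Big(\bigotimes_iK(W_i),\bigotimes_iK(W_i')\Big)\cong\Coind_{L^\theta}^L\Big(\bigotimes_iE_i\otimes\Hom_\kk(W_i,W_i')\Big).
\]
Part (b) follows from Shapiro's lemma. Part (c) follows from the same lemma applied to $\fl^\theta\subseteq\fl$, which is compatible with increasing $k$, and from \eqref{eq:semi}.

For (a), let $M=\Hom_\kk(\bigotimes V_i,\bigotimes V_i')$, and let $N\subseteq L$ be the preimage of $\bigoplus_i\fn_i$. Then $N_\ev$ acts on $M$ with a single weight $\vartheta\ne0$. Choose $u\in N_\ev$ with $\vartheta(u)\ne0$, and let $\lie c=A^\Gamma u$, an abelian subalgebra. By the Hochschild--Serre spectral sequence of this subalgebra, it is enough to show that $\h^\bullet(\lie c,P)=0$ for $P=\Hom_\kk((L/\lie c)^{\otimes j},M)$ and all $j\ge0$.

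Let $D\subseteq\End_\kk(L)$ be generated by $A^\Gamma$ and $\ad u$, and let $D'$ be the image of $U(\lie c)$ in $\End_\kk(M)$. Then $P$ is a module over the finitely generated commutative algebra $D^{\otimes j}\otimes D'$, and $\lie c$ acts by elements of this algebra. These elements kill $\h^\bullet(\lie c,P)$, so it suffices to show that they have no common zero.

A common zero gives points $x_1,\dots,x_j$ of $\operatorname{Spec}A^\Gamma$ and values $\lambda_1,\dots,\lambda_j$ of $\ad u$ such that $\vartheta(fu)=\sum_l\lambda_lf(x_l)$ for all $f\in A^\Gamma$. If $x_l$ lies under some $\m_i$, then $\ad u$ is nilpotent on the fiber of $L$ at $x_l$, so $\lambda_l=0$ by the Cayley--Hamilton theorem. Choose $f$ congruent to $1$ to high order at the points under the $\m_i$, and vanishing at the other $x_l$. Then $\vartheta(u)=\vartheta(fu)=0$, a contradiction.
\end{proof}

We now come to the closed formulas for free actions. In the statement, a nonzero weight $\theta$ at $\m$ is viewed as a functional on $A$, and $I$ is the largest ideal of $A$ contained in $\ker\theta$. Part (b) is due to Calixto and Macedo \cite[Example~5.8]{CM16}, as is the contribution of $\g_\od\otimes I/\m I$ to part (c) \cite[\S3]{CM21}.

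\begin{theorem}\label{thm:main}
Let $\g$ be a finite-dimensional simple Lie superalgebra, and let $\Gamma$ be any finite group acting freely on the maximal ideals of $A$. For products $V=\bigotimes_{\m\in X_*}V_\m$ and $V'=\bigotimes_{\m\in X_*}V_\m'$ of irreducible local modules, almost all trivial,
\[
\Ext^1_L(V,V')\cong\bigoplus_{\m\in X_*}\Ext^1_\m(V_\m,V'_\m)\otimes\bigotimes_{\m'\ne\m}\Hom_L(V_{\m'},V'_{\m'}).
\]
The following list covers all pairs of irreducible local modules.
\begin{enumerate}[(a)]
\item If $V_\m$ and $V_\m'$ have different weights, then $\Ext^1_\m(V_\m,V_\m')=0$.
\item If both are evaluation modules, then
\[
\Ext^1_\m(V_\m,V'_\m)\cong\Ext^1_\g(V_\m,V'_\m)\oplus\Hom_\g(\g\otimes\m/\m^2\otimes V_\m,V'_\m).
\]
\item If $\g$ is $\lie{sl}(m|n)$ with $m\ne n$, or $C(n)$, and $\theta\neq0$, then
\[
\Ext^1_\m(V(\theta,W),V(\theta,W'))\cong\Hom_{\g_0}(\mathsf M\otimes W,W')\oplus\big((A/I^2)^*\big)^{\oplus\delta_{W,W'}},
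\]
where $\mathsf M=([\g_0,\g_0]\otimes\m/\m^2)\oplus(\g_\od\otimes I/\m I)$.
\item If $\g=W(n)$ with $n\ge3$, and $\theta\neq0$, then
\[
\Ext^1_\m(V(\theta,W),V(\theta,W'))\cong\Hom_{\g_0}(\mathsf M\otimes W,W')\oplus\big((A/I_W)^*\big)^{\oplus\delta_{W,W'}},
\]
where $\mathsf M$ and $I_W$ are given by \eqref{eq:M} and \eqref{eq:IW}.
\end{enumerate}
\end{theorem}

\begin{proof}
The first formula is Proposition~\ref{prop:reduction}(c) and (d). The list is complete by Section~\ref{s:witt}. Part (a) was observed in Section~\ref{s:prelim}. Part (b) follows from \eqref{eq:semi}, since $[\fn,\fn]=\g\otimes\m^2$. Part (d) is Proposition~\ref{prop:witt}, as the answer there does not change once $\m^k\subseteq I^2$.

In (c), the weight $\theta$ is flat. By \eqref{eq:central}, $\fs^\theta=\g_0$ and $\fn^\theta=\g_0\otimes\m\oplus\g_\od\otimes I$. The rank $d$ is even, because $\g_{\pm1}\otimes\m$ are isotropic, so $E=\kk$. Hence $K(\kk)\cong V(\theta,W_0)$ for some $W_0$. Comparing $\g_0$-characters in Lemma~\ref{lem:K}(a), we see that $K(W)\cong V(\theta,W_0\otimes W)$ for every irreducible $W$. Since $V(\theta,\kk)$ is one of the modules $K(W)$, the module $W_0$ is one-dimensional, and this twist does not affect the formula. Finally, when $\m^k\subseteq I^2$,
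\[
\fn^\theta/[\fn^\theta,\fn^\theta]\cong([\g_0,\g_0]\otimes\m/\m^2)\oplus(z\otimes\m/I^2)\oplus(\g_\od\otimes I/\m I),
\]
and $\dim\Ext^1_{\g_0}(W,W')=\delta_{W,W'}$. Now apply Theorem~\ref{thm:flat}(c).
\end{proof}

By Proposition~\ref{prop:reduction}(a), Theorem~\ref{thm:main} determines $\Ext^1$ between any two finite-dimensional irreducible $L$-modules, up to parity.

\begin{example}[Truncations]\label{eg:truncation}
In the situation of Theorem~\ref{thm:main}(c), let $V=V(\theta,W)$ and suppose that $\m^k\subseteq I$. Applying the theorem to $A/\m^k$ replaces $A/I^2$ by $A/(I^2+\m^k)$. So $\g\otimes A/\m^k$ detects all self-extensions of $V$ if and only if $\m^k\subseteq I^2$.

For instance, let $A=\kk[t]$, let $\theta$ be the coefficient of $t^{r-1}$ with $r\ge2$, and let $W=\kk$. Then $I=(t^r)$, and
\[
\dim\Ext^1_{\g\otimes\kk[t]}(V,V)=2r,\qquad\dim\Ext^1_{\g\otimes\kk[t]/(t^k)}(V,V)=\min(k,2r)\quad(k\ge r).
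\]
Thus \cite[Theorem~5.7(c)]{CM16}, which would identify these two groups for every $k\ge r$, holds here only for $k\ge2r$.
\end{example}

\begin{example}[Twisted current superalgebras]
Let $\g=\lie{sl}(m|n)$, with $m\ge3$, $n\ge4$ even and $m\ne n$. Let $\Gamma=\mathbb Z_2$ act on $\g$ with fixed subalgebra $\lie{osp}(m|n)$, and on $\kk[t]$ by $t\mapsto-t$. By the proof of Proposition~\ref{prop:cases}(a), a nonzero weight at $\m=(t)$ is a functional on the span of the $z\otimes t^j$ with $j$ odd. Let $2r-1$ be the largest exponent on which it is nonzero. Then $I=(t^{2r})$, $E=\kk$ and $\fs^\theta=\lie{so}_m\oplus\lie{sp}_n$. For large $k$, the space $\fn^\theta/[\fn^\theta,\fn^\theta]$ is the direct sum of
\[
(S^2_0\kk^m\oplus\Lambda^2_0\kk^n)\otimes t,\qquad(\kk^m\otimes\kk^n)\otimes t^{2r},\qquad\operatorname{span}\{z\otimes t,\,z\otimes t^3,\dots,z\otimes t^{4r-1}\},
\]
where the subscript $0$ denotes traceless tensors. For irreducible $W$ and $W'$, Theorem~\ref{thm:flat}(c) gives
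\[
\Ext^1_\m(K(W),K(W'))\cong\Hom_{\lie{so}_m\oplus\lie{sp}_n}\Big(\big(S^2_0\kk^m\oplus\Lambda^2_0\kk^n\oplus(\kk^m\otimes\kk^n)\big)\otimes W,W'\Big)\oplus\kk^{2r\delta_{W,W'}}.
\]
\end{example}

\begin{remark}\label{rmk:fails}
The stabilizer does not compute extensions for all weights. Let $\g=W(n)$ with $n\geq3$, let $A=\kk[t]$, and let $\theta$ be the coefficient of $t^{r-1}$ with $r\ge2$. Take $\dim W>1$, and put $h=\dim\Hom_{\g_0}(\lie{sl}_n\otimes W,W)$. Then $I_W=(t^{2r-1})$, and Theorem~\ref{thm:main}(d) gives
\[
\dim\Ext^1_L(V(\theta,W),V(\theta,W))=h+2r-1 .
\]
On the other hand, the odd part of $L^\theta$ is $(\g_{-1}+\g_1'')\otimes I+\lie u_\od\otimes A$. So $L^\theta$ is the semidirect product of $\g_0$ and an ideal whose abelianization has degree zero part $(\lie{sl}_n\otimes\m/\m^2)\oplus(z\otimes\m/I^2)$. By \eqref{eq:semi}, $\dim\Ext^1_{L^\theta}(W,W)=h+2r$.

We do not know whether the conclusion of Theorem~\ref{thm:flat}(b) holds for every basic $\g$ and every finite group $\Gamma$.
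\end{remark}

\begin{thebibliography}{CM21}

\bibitem[AL]{AL} J.~Auger and M.~Lau, \emph{Extensions of modules for twisted current algebras}, arXiv:1704.03984.

\bibitem[Bag]{Bag} I.~Bagci, \emph{On representations of Cartan map Lie superalgebras}, arXiv:1508.00877.

\bibitem[BM]{BM} A.~Bell and I.~Musson, \emph{Primitive factors of enveloping algebras of nilpotent Lie superalgebras}, J. London Math. Soc. (2) \textbf{42} (1990).

\bibitem[Bla]{Bla} R.~Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969).

\bibitem[CM16]{CM16} L.~Calixto and T.~Macedo, \emph{Irreducible modules for equivariant map superalgebras and their extensions}, arXiv:1604.01622.

\bibitem[CM21]{CM21} L.~Calixto and T.~Macedo, \emph{Finite-dimensional representations of map superalgebras}, arXiv:2105.06994.

\bibitem[CMS]{CMS} L.~Calixto, A.~Moura and A.~Savage, \emph{Equivariant map queer Lie superalgebras}, Canad. J. Math. \textbf{68} (2016).

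\bibitem[dC]{dC} F.~du Cloux, \emph{Extensions entre repr\'esentations unitaires irr\'eductibles des groupes de Lie nilpotents}, Ast\'erisque \textbf{124--125} (1985).

\bibitem[Gor]{Gor} M.~Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem[Her]{Her} E.~Herscovich, \emph{The Dixmier map for nilpotent super Lie algebras}, Comm. Math. Phys. \textbf{313} (2012); arXiv:1009.1124.

\bibitem[Kac77]{Kac77} V.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977).

\bibitem[Kac90]{Kac90} V.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kod]{Kod} R.~Kodera, \emph{Extensions between finite-dimensional simple modules over a generalized current Lie algebra}, arXiv:0908.3738.

\bibitem[Mus]{Mus} I.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

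\bibitem[NS]{NS} E.~Neher and A.~Savage, \emph{Extensions and block decompositions for finite-dimensional representations of equivariant map algebras}, arXiv:1103.4367.

\bibitem[NSS]{NSS} E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, arXiv:0906.5189.

\bibitem[Sav]{Sav} A.~Savage, \emph{Equivariant map superalgebras}, arXiv:1202.4127.

\bibitem[Ser]{Ser} A.~Sergeev, \emph{Irreducible representations of solvable Lie superalgebras}, Represent. Theory \textbf{3} (1999).

\end{thebibliography}

\end{document}
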